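# A time-crystal quantum engine that does not stall

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time crystal of laser-driven atoms can push the mirror of a cavity and deliver mechanical work without a control protocol. So far, this engine has either run at vanishing efficiency or been stopped by the back-action of its load. Here we prove that the same device can run permanently, with extensive power and nonzero efficiency. In a weak-coupling regime that we specify, the back-action destabilizes every state of rest and selects a limit cycle that attracts almost all initial conditions. We then show that the fully quantum engine with a large but finite number of atoms delivers the power of this cycle at arbitrarily long times. This holds for any initial state in the symmetric atomic sector and any mirror temperature. Power and efficiency follow in closed form, and the output can be brought arbitrarily close to one mechanical quantum per absorbed laser photon.

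---

Microscopic engines can now transfer their output to mechanical flywheels [1]. To run autonomously, such a machine must generate its own cycle and keep it under load. Carollo, Brandner and Lesanovsky [2] proposed to obtain this cycle from a dissipative time crystal [3], formed by driven atoms in a cavity with a movable mirror. In their limit of many atoms, $N\to\infty$, the mirror does not act back on the working fluid. The output is then of order one and the input of order $N$, so the efficiency vanishes.

Later work has exposed two obstacles to doing better. The first is back-action. Paulino, Lesanovsky and Carollo [4] introduced a scaling with extensive power, but found for resonant driving that the mirror eventually brings the engine to rest. The second is quantum noise. At finite $N$, the unloaded time crystal diffuses among its orbits [5], and a stable mean-field cycle need not survive in the stationary state [6]. For a different engine, powered by dephasing, Yang and Zhang [7] recently found load-stabilized cycles numerically. These coexist with a stable state of rest, and their semiclassical simulations give running times that grow with $N$ but are finite.

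In this article, we remove both obstacles for the original cavity-atom device. We determine its long-time mean-field dynamics, including back-action, in a regime where no state of rest is stable. We then prove that the long-time and large-$N$ limits of its power commute.

***Cavity-atom setup.–*** We consider $N$ two-level atoms, with collective operators $S_\pm=\sum_k\sigma_\pm^{(k)}$ and $S_z=\sum_k\sigma_z^{(k)}$, coupled to a cavity mode $a$. In the frame rotating at the laser frequency $\omega_{\rm L}$, the Hamiltonian of Refs. [2,4] is

$$
\frac{H_0}{\hbar}=\Omega(S_++S_-)-\frac{\Delta}{2}S_z+\frac{g}{\sqrt N}(aS_++a^\dagger S_-)-(\delta+Gx)\,a^\dagger a . \tag{1}
$$

Here $\Delta=\omega_{\rm L}-\omega_{\rm at}$ and $\delta=\omega_{\rm L}-\omega_{\rm cav}$ are constant detunings, $x$ is the mirror displacement and $G$ is the optomechanical coupling. Photons are lost at rate $\kappa$. We work in the sector of total spin $N/2$, which contains the atomic ground state. Initial states are assumed to have finite moments of the photon and phonon numbers.

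***Dynamics of the mirror.–*** The mirror has frequency $\omega$ and, as in Ref. [4], mass $Nm$. We quantize it by setting $Gx=\lambda(b+b^\dagger)/\sqrt N$, with $\lambda^2=\hbar G^2/(2m\omega)$. The joint state obeys

$$
\dot\rho=-\frac i\hbar[H_0+H_{\rm m},\rho]+\kappa\mathcal L_a[\rho]+2\gamma(\bar n+1)\mathcal L_b[\rho]+2\gamma\bar n\,\mathcal L_{b^\dagger}[\rho], \tag{2}
$$

where $\mathcal L_o[\rho]=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$, $\bar n$ is the thermal phonon number, and

$$
H_{\rm m}=\hbar\omega\, b^\dagger b+\tfrac i2\hbar\gamma\,(b^{\dagger2}-b^2).
$$

The last term makes friction act on the momentum only, so that $\langle x\rangle$ obeys the damped Newton equation of Refs. [2,4].

The output power is the product of radiation-pressure force and mirror velocity,

$$
\hat P=\frac{i\hbar\omega\lambda}{\sqrt N}\,a^\dagger a\,(b^\dagger-b).
$$

We write $P_N(t)$ for its expectation averaged over the interval $[0,t]$, and $J_N(t)$ for the same average of the photon flux $\kappa a^\dagger a$. Only the laser and photon loss change $a^\dagger a+S_z/2$. At long times, the input power is therefore $\hbar\omega_{\rm L}J_N$, and the efficiency is

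$$
\eta=\frac{\omega}{\omega_{\rm L}}\,\mathcal Y,\qquad \mathcal Y=\frac{P_N}{\hbar\omega J_N}. \tag{3}
$$

The yield $\mathcal Y$ counts mechanical quanta per absorbed photon.

***Thermodynamic limit.–*** From now on, frequencies are in units of $\omega$, and a bar denotes complex conjugation. The classical counterparts $s,s_z,\alpha,\beta$ of $S_-/N$, $S_z/N$, $a/\sqrt N$, $b/\sqrt N$ follow

$$
\begin{aligned}
\dot s&=i\Delta s+i(\Omega+g\alpha)s_z, &\dot s_z&=2i(\Omega+g\bar\alpha)s+\text{c.c.},\\
\dot\alpha&=\left[i\delta+i\lambda(\beta+\bar\beta)-\tfrac\kappa2\right]\alpha-igs, &\dot\beta&=-i\beta-\gamma(\beta-\bar\beta)+i\lambda|\alpha|^2 ,
\end{aligned}\tag{4}
$$

with $4|s|^2+s_z^2=1$. The metastable engine of Ref. [4] is the case $\Delta=\delta=0$.

We instead tune the Rabi precession into resonance with the mirror, $2\Omega=\sin\vartheta$ and $\Delta=-\cos\vartheta$, with $0<\vartheta<\pi$. Let $u$ be the component of the Bloch vector along the precession axis and $j$ its complex transverse component, so that $u^2+|j|^2=1$. The atomic dipole is

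$$
s=p_0u+p_1j+p_{-1}\bar j,\qquad p_0=\tfrac12\sin\vartheta,\qquad p_{\pm1}=\tfrac14(\cos\vartheta\mp1). \tag{5}
$$

Its three terms radiate a carrier, a red sideband and a blue sideband. A narrow cavity responds to them with amplitudes $r_n=p_n/(\delta-n)$. We define

$$
d=r_1^2-r_{-1}^2,\qquad \ell=r_0(r_1+r_{-1}),\qquad \Lambda=p_0r_0-p_1r_1-p_{-1}r_{-1}. \tag{6}
$$

The imbalance $d$ pumps the atoms toward $u=1$. The beat note $\ell$ drives the mirror, and $\Lambda$ shifts the precession frequency. We call $(\vartheta,\delta)$ *admissible* if $\delta$ is not an integer, $d>0$, $\ell\neq0$ and $\Lambda=0$. One example is $\vartheta=\pi/2$, $\delta=\sqrt2$, for which $d=\sqrt2/4$ and $\ell^2=1/32$.

The pumping rate is $w=2\kappa g^2d$. We parametrize the load by a relative damping $\Gamma$ and a cooperativity $\mathcal C$,

$$
\gamma=\Gamma w,\qquad \lambda^2=\mathcal C\,\Gamma\,(\kappa d/\ell)^2 . \tag{7}
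$$

For small $\kappa$ and $g$, the motion in the co-rotating frame reduces to (Supplementary Information)

$$
j'=-uj+u^2X-iYj,\qquad u'=|j|^2-uZ,\qquad X'=\Gamma(\mathcal Cuj-X). \tag{8}
$$

Here $X=2i\ell\lambda\bar\beta/(\kappa d)$ is the mirror amplitude, $Z+iY=\bar jX$, and primes denote derivatives with respect to $wt$. Back-action enters Eq. (8) at the same order as the pumping.

***Time-translation symmetry breaking under load.–*** We choose the load in the window

$$
1<\mathcal C<2,\qquad 0<\Gamma<\frac{2-\mathcal C}{\sqrt{\mathcal C}} . \tag{9}
$$

**Result 1.** *Fix an admissible $(\vartheta,\delta)$ and $(\mathcal C,\Gamma)$ obeying (9). There are $\kappa_0>0$ and $g_0(\kappa)>0$ such that the following holds for $0<\kappa<\kappa_0$ and $0<g<g_0(\kappa)$. Every solution of the full equations (4) converges to one of two equilibria $E_\pm$ or one of two periodic orbits $O_\pm$. All four are hyperbolic, and only $O_+$ is stable. Hence $O_+$ attracts all initial conditions outside a set of measure zero. These properties persist under sufficiently small changes of all parameters in (4).*

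The mechanism is visible in Eq. (8). Near $u=1$, the atoms have energy to give, and they amplify the mirror motion when $\mathcal C>1$. Near $u=-1$, the pumping excites them faster than the mirror can dissipate, because $\Gamma<1$. The engine can rest at neither pole and settles at $u=\mathcal C^{-1/2}$, with a spontaneously chosen phase.

The oscillating atoms are essential. For a static dipole, $j=0$, the mirror obeys $X'=-\Gamma X$. The ordinary optomechanical instability [8] thus plays no role.

Several ingredients have precedents: cavity-induced pumping of dressed states [9], lasing at the Rabi frequency [10], and superradiance-driven phonon lasing [11]. For a fast mirror, $\Gamma\gg1$, Eq. (8) gives $u'=(1-u^2)(1-\mathcal Cu^2)$, as in the spin oscillator of Ref. [12]. In that limit the lower pole is stable. It is the slow mirror that removes this trap.

***Work extraction through the mirror.–*** Let $P_*$ and $J_*$ be the power and photon flux per atom, averaged over $O_+$. In Methods we find

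$$
P_*\simeq\hbar\kappa g^2d\left(1-\frac1{\mathcal C}\right),\qquad
\mathcal Y\simeq\frac{(\mathcal C-1)(r_1^2-r_{-1}^2)}{r_0^2+(\mathcal C-1)(r_1^2+r_{-1}^2)} . \tag{10}
$$

The symbol $\simeq$ means that the ratio of the two sides tends to one when first $g\to0$ and then $\kappa\to0$.

The yield stays finite at weak coupling. For $\vartheta=\pi/2$, $\delta=\sqrt2$, it equals $2\sqrt2(\mathcal C-1)/(3\mathcal C-2)$, which approaches $1/\sqrt2$ as $\mathcal C\to2$.

Other detunings do better. With $\xi=\tan^2(\vartheta/2)$, the condition $\Lambda=0$ reads

$$
\frac{4\xi}{\delta}+\frac{\xi^2}{1-\delta}=\frac1{1+\delta}.
$$

It has one positive root for each $0<\delta<1$. As $\delta\to1$, we have $\xi\to0$ and $\xi^2/(1-\delta)\to1/2$, so that $r_1\to\infty$, $r_0\to0^+$ and $r_{-1}\to1/4$. These points are admissible for $\delta$ close to one, and

$$
\mathcal Y\to1,\qquad \eta\to1-\frac{\omega_{\rm cav}}{\omega_{\rm L}} . \tag{11}
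$$

This is the efficiency of an ideal converter that splits each laser photon into one cavity photon and one phonon, the analogue of the three-level maser value [13].

***Finite number of atoms.–*** Mean-field theory describes the limit $N\to\infty$ at fixed time [14]. An actual engine has fixed $N$ and runs for a long time. Our second result treats this order of limits.

**Result 2.** *Take parameters as in Result 1 and any fixed $\bar n\ge0$. For every $\epsilon>0$ there is an $N_0$ such that, for all $N\ge N_0$ and every initial state, the solution of (2) satisfies*

$$
\limsup_{t\to\infty}\left|\frac{P_N(t)}N-P_*\right|\le\epsilon,\qquad
\limsup_{t\to\infty}\left|\frac{J_N(t)}N-J_*\right|\le\epsilon . \tag{12}
$$

A sufficiently large engine therefore starts by itself, and its mean work output grows linearly in time forever. Noise can randomize the phase of the cycle without switching off the power.

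The main step of the proof shows that stationary states give no weight to unstable orbits as $N\to\infty$. Statements of this type are known for classical diffusions [15]. They do not apply directly here, because the diffusion matrix of the Husimi function is not positive. We replace positivity by an uncertainty inequality.

***Spontaneous emission.–*** Independent atomic decay at rate $\nu$ breaks the conservation of total spin. It adds $-\nu s/2$ and $-\nu(1+s_z)$ to the first line of Eq. (4). For a blue-detuned laser, the cycle survives.

**Result 3.** *In the setting of Result 1, let $u_*=\mathcal C^{-1/2}$ and suppose that*

$$
j_*^2=\frac{-2u_*\cos\vartheta-u_*^2(1+\cos^2\vartheta)}{1+\frac12\sin^2\vartheta}>0 . \tag{13}
$$

*For sufficiently small $\kappa$, $g$ and $\nu>0$, chosen in this order, the mean-field equations have an exponentially stable cycle. Its power per atom is $\hbar\kappa g^2d\,j_*^2$ to leading order.*

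An admissible example is $\vartheta=2\pi/3$, $\delta=2+\sqrt{10}$, with $25/16<\mathcal C<2$.

***Discussion.–*** We have shown that the time-crystal engine can combine permanent operation, extensive power and nonzero efficiency. No component has to be added to the device. It suffices to choose the detunings and the load so that back-action selects the cycle. The conclusion holds for the quantum master equation at finite $N$.

Our analysis has three limitations. We have not estimated the thresholds $\kappa_0$, $g_0$ and $N_0$. Result 3 concerns only local stability in mean-field theory. Finally, even at unit yield the efficiency is $\omega/\omega_{\rm L}$, which is small for an optical drive and favors microwave implementations.

The proof of Result 2 does not use weak coupling. It applies to Eq. (2) whenever the recurrent mean-field motion consists of finitely many hyperbolic orbits, exactly one of which is stable.

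## References

1. J. Roßnagel et al., Science **352**, 325 (2016); D. von Lindenfels et al., Phys. Rev. Lett. **123**, 080602 (2019).
2. F. Carollo, K. Brandner, and I. Lesanovsky, Phys. Rev. Lett. **125**, 240602 (2020).
3. F. Iemini et al., Phys. Rev. Lett. **121**, 035301 (2018).
4. P. J. Paulino, I. Lesanovsky, and F. Carollo, Phys. Rev. A **108**, 023516 (2023), arXiv:2212.10194.
5. S. He and L. Duan, arXiv:2611.36437.
6. J. Jie, arXiv:2608.28390.
7. Z.-h. Yang and D.-B. Zhang, arXiv:2611.30747.
8. F. Marquardt, J. G. E. Harris, and S. M. Girvin, Phys. Rev. Lett. **96**, 103901 (2006).
9. Y. Zhu, A. Lezama, T. W. Mossberg, and M. Lewenstein, Phys. Rev. Lett. **61**, 1946 (1988).
10. J. Hauss et al., Phys. Rev. Lett. **100**, 037003 (2008).
11. Y. Jiang, H. Lü, and H. Jing, arXiv:1802.05915.
12. S. Dutta, S. Zhang, and M. Haque, Phys. Rev. Lett. **134**, 050407 (2025).
13. H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. **2**, 262 (1959).
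14. F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).
15. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 2012); W. Huang, M. Ji, Z. Liu, and Y. Yi, Physica D **369**, 1 (2018).
16. C. Conley, *Isolated Invariant Sets and the Morse Index* (AMS, 1978); M. Hurley, J. Dyn. Differ. Equ. **7**, 437 (1995).
17. F. W. Wilson, Trans. Am. Math. Soc. **139**, 413 (1969).
18. N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, 1977).
19. J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, 2007).
20. A. Altland and F. Haake, Phys. Rev. Lett. **108**, 073601 (2012).

## Methods

**Tools from dynamical systems.** A point is *chain recurrent* if it can be joined to itself by long orbit segments separated by arbitrarily small jumps. Let $\mathcal R$ be the set of such points for a smooth flow with a compact global attractor. We use three standard facts.

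- **(F1)** The set $\mathcal R$ is compact and invariant and contains all limit sets. Its points remain chain recurrent for the flow restricted to $\mathcal R$. The flow and its time-$T$ map have the same $\mathcal R$. On a compact trapping region, a sufficiently small perturbation keeps $\mathcal R$ within any prescribed neighborhood [16].
- **(F2)** Each point outside $\mathcal R$ lies in $\mathcal B\setminus\mathcal A$ for some compact asymptotically stable set $\mathcal A$ with basin $\mathcal B$, and $\mathcal B\setminus\mathcal A$ does not meet $\mathcal R$ [16]. There is a smooth proper function $\mathcal B\to[0,\infty)$ that vanishes exactly on $\mathcal A$ and has negative time derivative elsewhere [17].
- **(F3)** Compact normally hyperbolic invariant manifolds persist, with their stability type, under small $C^1$ perturbations. The perturbed manifold contains every orbit that stays near it for all times [18].

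Below, $C$ and $c$ denote positive constants that may change from line to line.

**Global dynamics of the slow variables.** We show that, in the window (9), the chain recurrent set of Eq. (8) consists of

$$
E_\pm:\ u=\pm1,\ j=X=0,\qquad O_\pm:\ u=\pm u_*,\ X=\pm\sqrt{\mathcal C}\,j , \tag{14}
$$

where $u_*=\mathcal C^{-1/2}$. Note that (9) is equivalent to $1/2<u_*^2<1$ and $0<\Gamma<2u_*-1/u_*$. In particular, $\Gamma<1$.

Since $|uj|\le1/2$, every region $|X|\le C$ with $C\geq1$ is trapping. On the equator $u=0$ we have $u'=1$, so $\mathcal R$ avoids it. Let $K$ be the part of $\mathcal R$ in either hemisphere. It is compact and invariant.

With $\zeta=j/u$, Eq. (8) gives

$$
(|\zeta|^2)'=\frac2u\left[\mathrm{Re}(\bar\zeta X)-|\zeta|^2\right].
$$

The derivatives of $|\zeta|^2$ and $|X|^2$ vanish where these functions are maximal on $K$. Therefore

$$
\max_K|\zeta|\le\max_K|X|\le\mathcal C\max_K\frac{|\zeta|}{1+|\zeta|^2}\le\frac{\mathcal C}2<1 .
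$$

The function $y/(1+y^2)$ increases on $[0,1]$. Hence $\max_K|\zeta|^2\le\mathcal C-1$, that is, $|u|\ge u_*$ on $K$.

Next, Eq. (8) implies $Y'=(Z-u-\Gamma)Y$ and thus

$$
(uY)'=\left(\frac1u-2u-\Gamma\right)uY . \tag{15}
$$

By (9), the bracket is strictly negative for $u\ge u_*$ and strictly positive for $u\le-u_*$. Orbits in $K$ are bounded in both time directions, so $Y=0$ on $K$.

For $Y=0$ we have $jZ=|j|^2X$, which gives $u\zeta'=X-\zeta$. Using also $X'=\Gamma(\mathcal Cu^2\zeta-X)$ and $\mathrm{Re}[\bar\zeta(X-\zeta)]=-u'/u^2$, we obtain

$$
U=\tfrac12|X-\zeta|^2+\Gamma\left(\mathcal Cu+\frac1u\right),\qquad U'=-\left(\Gamma+\frac1u\right)|X-\zeta|^2 .
$$

The factor $\Gamma+1/u$ has a fixed sign in each hemisphere, because $\Gamma<1$. So $U$ is strictly monotone on every orbit in $K$ except the equilibria (14), where it takes at most two values. Chains with small jumps cannot cross any other level of $U$ backwards. By (F1), $K$ contains only these equilibria.

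It remains to linearize. At $E_\pm$, the complex pair $(j,X)$ evolves with the matrix

$$
\begin{pmatrix}\mp1&1\\ \pm\Gamma\mathcal C&-\Gamma\end{pmatrix}.
$$

At $E_+$ its determinant is $\Gamma(1-\mathcal C)<0$, so $E_+$ is a saddle. At $E_-$ the determinant is positive and the trace is $1-\Gamma>0$, so $E_-$ is a source.

On the circles $O_\pm$ we factor out the common phase of $j$ and $X$. One eigenvalue is the bracket in Eq. (15). The other two belong to the plane of real $(\zeta,X)$ and have

$$
\text{sum}=-\left(\Gamma+\frac1u\right),\qquad\text{product}=\frac{2\Gamma(\mathcal C-1)}{\mathcal Cu}.
$$

All three have negative real part on $O_+$. On $O_-$, two are positive and one is negative.

**Proof of Result 1.** The Supplementary Information shows that the global attractor of Eq. (4) lies on an exponentially attracting invariant graph, over a fixed trapping region of the variables $(u,j,X)$. On this graph, a suitable time-$T$ map is arbitrarily $C^1$-close to the time-one map of Eq. (8), provided $\kappa$ and then $g$ are small.

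By (F1) and (F3), the chain recurrent set of this map consists of two points and two circles close to (14), with unchanged stability. Each is locally unique, and hence invariant under the flow, which commutes with the map. In the original frame, the phase of $j$ advances on the circles at rate $1+O(g^2)$. They are therefore periodic orbits.

Limit sets are connected and lie in $\mathcal R$, so every solution converges to one of the four orbits. The stable manifolds of the three unstable ones have measure zero. Applying (F1) and (F3) to Eq. (4) itself gives persistence under changes of the parameters. ∎

**Energetics of the cycle.** Set $B=\lambda\bar\beta$. Averaging the equation for $|\beta|^2$ over a period gives

$$
P_*=2\hbar\lambda\,\langle|\alpha|^2\,\mathrm{Im}\beta\rangle=4\hbar\gamma\,\langle(\mathrm{Im}\beta)^2\rangle\simeq2\hbar\gamma|B|^2/\lambda^2 .
$$

By Eq. (14), $|B|^2\simeq(\kappa d/2\ell)^2\,\mathcal C|j|^2$. With Eq. (7), this yields $P_*\simeq\hbar\kappa g^2d\,|j|^2$. To leading order, the cavity field is $\alpha=g(r_0u+r_1j+r_{-1}\bar j)$, so

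$$
J_*\simeq\kappa g^2\left[r_0^2u^2+(r_1^2+r_{-1}^2)|j|^2\right].
$$

Inserting $u^2=1/\mathcal C$ and $|j|^2=1-1/\mathcal C$ gives Eq. (10).

**Phase-space description at finite $N$.** All parameters except $N$ are now fixed. The phase space is $S^2\times\mathbb C^2$, with coordinates $(z,\alpha,\beta)$, where $z$ is stereographic. We use the metric

$$
\frac{|\mathrm dz|^2}{(1+|z|^2)^2}+|\mathrm d\alpha|^2+|\mathrm d\beta|^2 .
$$

The Husimi function $q$ of a state is its expectation in products of coherent states, normalized to a probability density. It obeys exactly (Supplementary Information)

$$
\frac{\mathrm d}{\mathrm dt}\int Fq=\int\left(\mathcal VF+\frac1N\mathcal DF\right)q . \tag{16}
$$

Here $\mathcal V$ is the vector field (4). The operator $\mathcal D$ is of second order, is independent of $N$ and annihilates constants. Its coefficients are bounded, except in a term proportional to $\alpha\partial_\alpha\partial_\beta$ and its conjugate.

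Let $L$ be the Jacobian of $\mathcal V$ in coordinates centered at a given point. If a complex function $\psi$ vanishes at that point, then

$$
\mathcal D|\psi|^2=\frac\kappa4|\nabla_\alpha\psi|^2+\gamma\left(\bar n+\tfrac12\right)|\nabla_\beta\psi|^2-\frac14\nabla\psi^\dagger(L+L^{T})\nabla\psi \tag{17}
$$

there. Moreover, the spin-spin block of $L+L^T$ is zero.

We first bound moments. Let $Q(\beta)$ be a positive definite quadratic Lyapunov function of the free damped mirror. Then

$$
\mathcal VQ\le-cQ+C|\alpha|^4,\qquad \mathcal V|\alpha|^4\le-2\kappa|\alpha|^4+2g|\alpha|^3 .
$$

Thus $W=1+Q+C'|\alpha|^4$ satisfies $\mathcal VW\le C-cW$ for large $C'$. Since $|\mathcal DW^2|\le CW^2$, Eq. (16) gives $\limsup_{t\to\infty}\int W^2q\le C$, uniformly in large $N$ and in the initial state.

The time-averaged states therefore have bounded photon and phonon numbers and are precompact in trace norm. Let $\mu_N$ be the Husimi measure of any of their limit points as $t\to\infty$. It satisfies

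$$
\int\left(\mathcal VF+\frac1N\mathcal DF\right)\mathrm d\mu_N=0 \tag{18}
$$

for smooth, compactly supported $F$. The $\mu_N$ are tight. Let $\mu$ be any weak limit as $N\to\infty$. By Eq. (18), $\mu$ is invariant under the flow (4).

**Concentration on recurrent orbits.** For every compact set $K$ disjoint from $\mathcal R$, we claim that

$$
\mu_N(K)=O(N^{-n})\quad\text{for all }n. \tag{19}
$$

Take a point of $K$ and the corresponding function from (F2). Compose it with a smooth non-increasing step that is constant near zero, vanishes for large arguments, and has negative slope at the value taken at the chosen point. The result is compactly supported and locally constant near $\mathcal R$. Its time derivative is nonnegative everywhere and positive at that point.

A finite sum $F$ of such functions has $\mathcal VF\ge0$ everywhere and $\mathcal VF\ge c$ on $K$. Equation (18) then gives $\mu_N(K)\le(C/N)\,\mu_N(K')$, where $K'=\operatorname{supp}\nabla F$. The set $K'$ is again compact and disjoint from $\mathcal R$, so iteration proves (19). In particular, $\mu$ is supported on $\mathcal R$.

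**Exclusion of unstable orbits.** Let $\mathcal O$ be one of $E_+$, $E_-$, $O_-$, and let $r$ be the distance from it. Choose a cutoff $\chi\ge0$ that equals one near $\mathcal O$ and is supported in a small neighborhood. By (19), terms containing derivatives of $\chi$ are negligible at every order in $1/N$.

Hyperbolicity provides a smooth function $F_0$ with $\mathcal VF_0\ge r^2$ near $\mathcal O$. It is the difference of the squared unstable and stable coordinates, in adapted norms. Equation (18) with $F=\chi F_0$ gives the first of the estimates

$$
N\int\chi r^2\,\mathrm d\mu_N=O(1),\qquad N\int\chi r^3\,\mathrm d\mu_N\to0 . \tag{20}
$$

The second follows by splitting the integral at an arbitrarily small radius and using (19) outside.

Let $\sigma$ be an eigenvalue or Floquet exponent of $\mathcal O$ with $\mathrm{Re}\,\sigma>0$. The corresponding solution of the adjoint linearized equation defines a smooth complex function $\psi$ such that

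$$
\psi=0\ \text{ and }\ \nabla\psi\ne0\ \text{ on }\mathcal O,\qquad \mathcal V\psi=\sigma\psi+O(r^2).
$$

Put $I=\int_{\mathcal O}|\nabla\psi|^2\,\mathrm d\mu$. We derive three relations that force $I=0$.

*Stationarity.* Equation (18) with $F=N\chi|\psi|^2$, together with (20), gives

$$
2\,\mathrm{Re}\,\sigma\,\lim_N N\!\int\chi|\psi|^2\,\mathrm d\mu_N+\int_{\mathcal O}\mathcal D|\psi|^2\,\mathrm d\mu=0 . \tag{21}
$$

*Invariance.* Along $\mathcal O$ we have $\mathcal V|\nabla\psi|^2=2\,\mathrm{Re}\,\sigma\,|\nabla\psi|^2-\nabla\psi^\dagger(L+L^T)\nabla\psi$. Since $\mu$ is invariant,

$$
\int_{\mathcal O}\nabla\psi^\dagger(L+L^T)\nabla\psi\,\mathrm d\mu=2I\,\mathrm{Re}\,\sigma . \tag{22}
$$

*Uncertainty.* The density of $\mu_N$ has the form

$$
q\propto e^{-N\Phi}\|f\|^2,\qquad \Phi=\log(1+|z|^2)+|\alpha|^2+|\beta|^2 .
$$

Here $f$ is the square root of the state applied to an unnormalized coherent vector. It is holomorphic, so $\log\|f\|^2$ is subharmonic on complex lines.

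Let $\varphi$ be the real or imaginary part of $\psi$. Let $v=\nabla\varphi$ have complex components $v_k$, and set $\Delta_v=4\sum_{kl}v_k\bar v_l\,\partial_k\bar\partial_l$. Then $\Delta_v\log q\ge-N\Delta_v\Phi=-4N|v|^2$. Outside the null set where $q=0$, this implies

$$
\frac{(v\cdot\nabla q)^2}{q}\le\Delta_vq+4N|v|^2q .
$$

Integration by parts gives $\int\chi\,\Delta_vq=O(1)$. Because $\varphi$ vanishes on $\mathcal O$, it also gives

$$
I_N:=\int\chi|v|^2q=-\int\chi\varphi\;v\cdot\nabla q+o(1).
$$

By the Cauchy–Schwarz inequality,

$$
[I_N-o(1)]^2\le[4NI_N+O(1)]\int\chi\varphi^2q .
$$

We take $N\to\infty$ and add the results for the two choices of $\varphi$ to find

$$
\lim_N N\int\chi|\psi|^2\,\mathrm d\mu_N\ge\frac I4 . \tag{23}
$$

Now insert (17), (22) and (23) into (21). The two terms proportional to $I$ cancel, leaving

$$
\int_{\mathcal O}\left[\frac\kappa4|\nabla_\alpha\psi|^2+\gamma\left(\bar n+\tfrac12\right)|\nabla_\beta\psi|^2\right]\mathrm d\mu\le0 .
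$$

Thus $\nabla\psi$ has only spin components, $\mu$-almost everywhere on $\mathcal O$. The spin-spin block of $L+L^T$ is zero, so Eq. (22) gives $I=0$. Hence $\mu(\mathcal O)=0$.

**Proof of Result 2.** Every limit $\mu$ is an invariant probability measure on $O_+$, and therefore the time average over this cycle. Along the times that define $\mu_N$,

$$
\frac{P_N}{N}\to2\hbar\lambda\int\left(|\alpha|^2-\tfrac1N\right)\mathrm{Im}\beta\;\mathrm d\mu_N,\qquad
\frac{J_N}N\to\kappa\int\left(|\alpha|^2-\tfrac1N\right)\mathrm d\mu_N .
$$

Both integrands are bounded by $CW$ and are thus uniformly integrable. The right-hand sides therefore tend to $P_*$ and $J_*$. The initial states and the sequences of times were arbitrary for each $N$, which proves Eq. (12). ∎

**Proof of Result 3.** For $\nu=0$, the length $\varrho$ of the Bloch vector is conserved, and Eq. (8) holds with $u^2+|j|^2=\varrho^2$. Rescaling $u$, $j$ and time maps this system to the unit sphere, with $\mathcal C\to\mathcal C\varrho^2$ and $\Gamma\to\Gamma/\varrho$. The linear stability of $O_+$ required only $1<\mathcal C<2$ and $\Gamma>0$. Over any compact interval in $u_*<\varrho<1$, Eq. (4) therefore has a normally attracting family of cycles with $u\simeq u_*$.

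Spontaneous emission changes the length according to

$$
\frac{\mathrm d\varrho^2}{\mathrm dt}=-\nu\,(\varrho^2+s_z^2+2s_z),\qquad s_z=u\cos\vartheta-\sin\vartheta\,\mathrm{Re}\,j .
$$

For small $\kappa$ and $g$, the cycle average of the bracket is $C^1$-close to

$$
\left(1+\tfrac12\sin^2\vartheta\right)\left(\varrho^2-u_*^2-j_*^2\right).
$$

This function increases with $\varrho$. It is negative at $\varrho=u_*$ by (13). It is positive at $\varrho=1$, where it equals the average of $(1+s_z)^2$. It thus has a simple zero in between.

For small $\nu$, the family persists as an attracting invariant curve of the Poincaré map. On this curve, $\varrho^2$ changes per period by $-\nu$ times the time integral of the bracket, up to $O(\nu^2)$. The simple zero gives an exponentially stable fixed point. Its power follows from $P_*\simeq\hbar\kappa g^2d\,|j|^2$. ∎

# Supplementary Information

### Effective description and control of the expansion

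The Bloch vector is $\mathbf m=(2\,\mathrm{Re}\,s,-2\,\mathrm{Im}\,s,s_z)$. We set

$$
u=m_x\sin\vartheta+m_z\cos\vartheta,\qquad j=m_x\cos\vartheta-m_z\sin\vartheta+im_y ,
$$

which gives Eq. (5). With $\alpha=gA$ and $B=\lambda\bar\beta$, Eq. (4) becomes, without approximation,

$$
\begin{aligned}
\dot A&=\left[i(\delta+B+\bar B)-\tfrac\kappa2\right]A-is,\\
\dot j&=ij+4ig^2\left[p_0\,j\,\mathrm{Re}A-u\,(p_1A+p_{-1}\bar A)\right],\\
\dot B&=iB-\gamma(B-\bar B)-i\lambda^2g^2|A|^2 .
\end{aligned}\tag{S1}
$$

The equation for $u$ follows from $u^2+|j|^2=1$ and continuity. By Eq. (7), $\gamma\propto g^2$ and $\lambda$ is independent of $g$. At fixed $\kappa$, the system is thus a regular perturbation in $g^2$.

For $g=0$, both $j$ and $B$ rotate with period $2\pi$. The field relaxes at rate $\kappa/2$ to the unique periodic solution $A_*(u,j,B)$ of the first equation. Since $B+\bar B$ has zero mean and $|s|\le1/2$,

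$$
|A_*|\le\frac{\pi}{\left|1-e^{2\pi i\delta-\pi\kappa}\right|}. \tag{S2}
$$

Because $\delta$ is not an integer, this bound is uniform in $B$ and $\kappa$, and $A_*$ is smooth down to $\kappa=0$.

We now locate the global attractor for small $g>0$. On it, the first equation gives $|A|\le1/\kappa$. The Green function of the damped mirror gives $|B|\le C\lambda^2g^2\gamma^{-1}\sup|A|^2$, or equivalently

$$
|X|\le C\sup|A|^2 , \tag{S3}
$$

with $C$ independent of $\kappa$ and $g$. At fixed $\kappa$, the attractor therefore lies in a compact set independent of $g$.

On that set, $A-A_*$ decays at rate $\kappa/2$ and is driven by a term of order $g^2$. Hence $A-A_*=O(g^2)$ on the attractor. For $g<g_0(\kappa)$, Eqs. (S2) and (S3) then give $|X|\le C_0$, with $C_0\geq 1$ independent of $\kappa$ and $g$. This excludes additional attractors at large mirror amplitude.

The graph $A=A_*$ is normally attracting and carries an isometric flow. We cut off the perturbation at large $|X|$ and apply (F3). The graph persists as $A=A_*+O(g^2)$, with any prescribed finite number of derivatives [18], and it contains the attractor.

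On this graph, first-order averaging [19] applies. After a change of variables $O(g^2)$-close to the identity, the co-rotating equations are

$$
\dot j=4ig^2\left[p_0\,j\,\mathrm{Re}A_0-u\,(p_1A_1+p_{-1}\bar A_{-1})\right],\qquad
\dot B=-\gamma B-i\lambda^2g^2\sum_nA_{n+1}\bar A_n , \tag{S4}
$$

up to a periodic remainder of order $g^4$ in $C^2$. The Fourier coefficients of $A_*=\sum_nA_ne^{int}$ obey

$$
\left(\delta-n+\tfrac{i\kappa}2\right)A_n=s_n-BA_{n-1}-\bar BA_{n+1},
$$

where $s_0=p_0u$, $s_1=p_1j$, $s_{-1}=p_{-1}\bar j$, and all other $s_n$ vanish.

For $|X|\le C_0$ we have $B=O(\kappa)$. Taylor expansion gives $\sum_nA_{n+1}\bar A_n=\ell uj+O(\kappa)$ and, up to $O(\kappa^2)$,

$$
\begin{aligned}
p_0\,\mathrm{Re}A_0&=p_0r_0u-\ell\,\mathrm{Re}(\bar Bj),\\
p_1A_1&=\left(p_1r_1-\tfrac{i\kappa}2r_1^2\right)j-r_0r_1uB,\\
p_{-1}\bar A_{-1}&=\left(p_{-1}r_{-1}+\tfrac{i\kappa}2r_{-1}^2\right)j-r_0r_{-1}uB .
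\end{aligned}
$$

To this order, Eq. (S4) reads

$$
\dot j=4g^2\left\{i\Lambda uj-\frac{\kappa d}2uj+i\ell\left[u^2B-j\,\mathrm{Re}(\bar Bj)\right]\right\},\qquad
\dot B=-\gamma B-i\lambda^2g^2\ell\,uj .
$$

Setting $\Lambda=0$, substituting $B=-i\kappa dX/(2\ell)$ and dividing by $w$ yields Eq. (8).

The total error in the rescaled vector field is at most $C\kappa+C(\kappa)g^2$ in $C^2$, uniformly in time. Let $T$ be the multiple of $2\pi$ closest to $1/w$. The time-$T$ map then converges in $C^2$ to the time-one map of Eq. (8) when first $g\to0$ and then $\kappa\to0$.

### Exact dynamics of the Husimi function

Second-order equations for the Husimi function of Dicke-type models are known [20]. We derive the form used in Methods.

Let $\Pi$ be the projector onto a product of coherent states, and let $\mathsf T(F)\propto\int F\,\Pi$, with $\mathsf T(1)=1$. Then $\mathrm{Tr}[\rho\,\mathsf T(F)]=\int Fq$.

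Let $\hat o$ be a collective spin operator divided by $N$, or a ladder operator divided by $\sqrt N$. Write $o$ for its coherent-state expectation and $y$ for the complex coordinate of its subsystem. The area element is $n_y=(1+|y|^2)^{-2}$ for the spin and $n_y=1$ for a boson. Differentiating the coherent states gives

$$
\hat o\,\Pi=\left[o+\frac{\partial_{\bar y}o}{Nn_y}\,\partial_y\right]\Pi .
$$

After integration by parts,

$$
\hat o\,\mathsf T(F)=\mathsf T\!\left(oF-\frac{1}{Nn_y}\,\partial_y\!\left(F\,\partial_{\bar y}o\right)\right). \tag{S5}
$$

Multiplication from the right exchanges $\partial_y$ and $\partial_{\bar y}$.

Each term of the generator is $N$ times a product of such operators, and at most two factors in a product contribute derivatives. The terms of order $N$ cancel. Those of order one give $\mathcal V$, and the expansion ends at order $1/N$. This proves Eq. (16).

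The dissipators contribute $\kappa\,\partial_\alpha\partial_{\bar\alpha}+2\gamma(\bar n+1)\partial_\beta\partial_{\bar\beta}$ to $\mathcal D$. The optomechanical coupling contributes $-i\lambda(1+\alpha\partial_\alpha)\partial_\beta+\text{c.c.}$ All other contributions have bounded coefficients, and none is of order zero.

To obtain Eq. (17), rotate the spin so that the point of interest is $z=0$. The metric is Euclidean there up to second order. Let $h$ be the classical Hamiltonian divided by $N\hbar$, and let indices $k,l\in\{z,\alpha,\beta\}$ on $h$ denote derivatives. The spin components contain no $\bar z^2$ term at the origin, so $h_{\bar z\bar z}=0$. By Eq. (S5), the second-order part of $\mathcal D$ at this point is

$$
\left(\frac i2\sum_{kl}h_{\bar k\bar l}\,\partial_k\partial_l+\text{c.c.}\right)+\kappa\,\partial_\alpha\partial_{\bar\alpha}+2\gamma(\bar n+1)\,\partial_\beta\partial_{\bar\beta}.
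$$

In real coordinates, write this operator as $\frac12\sum_{ab}D_{ab}\partial_a\partial_b$. For a real vector $v$ with complex components $v_k$, define

$$
\Theta(v)=i\sum_{kl}h_{\bar k\bar l}\,\bar v_k\bar v_l+\text{c.c.}
$$

Replacing $\partial_k$ by $\bar v_k/2$ gives

$$
v^TDv=\tfrac14\Theta(v)+\tfrac\kappa2|v_\alpha|^2+\gamma(\bar n+1)|v_\beta|^2 .
$$

The vector field $\mathcal V$ has components $-ih_{\bar k}/n_k$, plus the damping terms $-\kappa\alpha/2$ and $-\gamma\beta$. Its Jacobian therefore satisfies

$$
v^T(L+L^T)v=-\Theta(v)-\kappa|v_\alpha|^2-2\gamma|v_\beta|^2 .
$$

Eliminating $\Theta$ between the last two equations gives

$$
v^TDv=\tfrac\kappa4|v_\alpha|^2+\gamma\left(\bar n+\tfrac12\right)|v_\beta|^2-\tfrac14\,v^T(L+L^T)v .
$$

Applying this identity to $v=\nabla\,\mathrm{Re}\,\psi$ and $v=\nabla\,\mathrm{Im}\,\psi$ and adding yields Eq. (17). Finally, $h_{\bar z\bar z}=0$ implies that the spin-spin block of $L+L^T$ vanishes.
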